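\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thmint}{Theorem}
\newtheorem{corint}[thmint]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\om}{\omega}
\DeclareMathOperator{\num}{N}

\title{A finite-dimensional proof of the Dang--Favre theorem on degree growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dang and Favre showed that if the dynamical degrees of a dominant rational self-map satisfy $\lambda_1^2>\lambda_2$, then the degree of its $n$-th iterate is $C\lambda_1^n+O(\lambda^n)$ for every $\lambda>\sqrt{\lambda_2}$. We give a one-page proof, set in the N\'eron--Severi space of a resolution of the graph of the map. The Hodge index theorem provides a Euclidean distance there, and the result follows from Pythagoras' theorem by summing geometric series. We also deduce in a few lines their algebraicity theorem for polynomial maps, without its properness assumption.
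\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Fix a normal projective variety $X$ of dimension\footnote{On a curve the degree sequence is exactly geometric, and there is nothing to prove.} $d\ge2$ over a field $K$ of characteristic zero, and a big and nef (for instance ample) real divisor class $\om$ on $X$. The degrees of a dominant rational map $f\colon X\dashrightarrow X$ are the positive numbers $\deg_{k,\om}(f)=(q^*\om^k\cdot p^*\om^{d-k})$, where $p,q\colon Y\to X$ are the two projections from a resolution $Y$ of the graph of $f$. By work of Russakovskii and Shiffman~\cite{RS97}, Dinh and Sibony~\cite{DS05}, Truong~\cite{Tru20} and Dang~\cite{Dan20}, the limits
\[
\lambda_k(f)=\lim_{n\to\infty}\deg_{k,\om}(f^n)^{1/n}
\]
exist and are independent of $\om$. They are called the dynamical degrees of $f$, and they satisfy $\lambda_1(f)^2\ge\lambda_2(f)\ge1$.

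When $\lambda_1(f)^2>\lambda_2(f)$, the first degree has a precise asymptotic expansion. Boucksom, Favre and Jonsson~\cite{BFJ08} found it for surfaces, by studying the action of $f$ on the Picard--Manin space, a Hilbert space also introduced by Cantat~\cite{Can11}. Its extension to all dimensions is the main theorem of Dang and Favre~\cite[Theorem~1]{DF21}.

\begin{thmint}[Dang--Favre]\label{thm:main}
Suppose that the dominant rational map $f\colon X\dashrightarrow X$ satisfies $\lambda_1(f)^2>\lambda_2(f)$. Then there is a constant $C>0$ such that, whenever $\sqrt{\lambda_2(f)}<\lambda<\lambda_1(f)$,
\[
\deg_{1,\om}(f^n)=C\,\lambda_1(f)^n+O(\lambda^n).
\]
\end{thmint}

We know of two earlier proofs. Dang and Favre construct a Banach space of divisor classes over all birational models of $X$, prove a Hodge index theorem and a compactness theorem in it, and deduce that $f^*$ has a spectral gap.

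Recently Hu~\cite[Theorems~1.5 and~1.8]{Hu26}, building on work with Jiang~\cite{HJ26}, found a much shorter argument, which applies in every codimension and characteristic. Write $\om_n$ for the pull-back of $\om$ by $f^n$, taken on a birational model where $f^n$ is regular. Hu forms an intersection number $\Phi(s,t)$ from the moving classes $(1-s)\om_0+s\om_1$ and $(1-t)\om_n+t\om_{n+1}$, and expresses $\partial_s\partial_t\log\Phi$ through a determinant. This determinant is bounded by a four-point Ptolemy inequality, applied to a varying Lorentzian form. Integration over the unit square then controls the second differences of $\log\deg_{1,\om}(f^n)$.

\begin{center}---\end{center}

Our proof uses one fixed quadratic form on one finite-dimensional space. It needs no Banach space, no interpolation between polarizations and no Ptolemy inequality. It rests on two observations about the variety $Y$, which resolves $f$ but in general none of its higher iterates.

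First, push $\om_n$ forward to $Y$, and scale it to a class $u_n$ of degree one with respect to an ample class \emph{on $Y$}. The Hodge index theorem gives a Euclidean distance on classes of degree one, and push-forward is an orthogonal projection. It follows that $u_n$ converges exponentially fast.

Second, the ratio of two consecutive degrees can be read off from $u_n$ alone. If $\tau$ denotes the topological degree of $f$, then
\[
\frac{\deg_{1,\om}(f^{n-1})}{\deg_{1,\om}(f^n)}
=\frac{(u_n\cdot q^*\om^{d-1})}{\tau\,(u_n\cdot p^*\om^{d-1})}.
\]
So this ratio converges exponentially fast as well, which gives the theorem.

\medskip

Dang and Favre applied their spectral gap to polynomial maps, by constructing an invariant valuation as in~\cite{FJ07}. They obtained the next statement for proper maps~\cite[Theorem~2]{DF21}, and expected it to hold without properness. We derive it directly from Theorem~\ref{thm:main}.

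\begin{thmint}\label{thm:poly}
If a dominant polynomial map $f\colon\A^d_K\to\A^d_K$ satisfies $\lambda_1(f)^2>\lambda_2(f)$, then $\lambda_1(f)$ is a root of a non-zero integer polynomial of degree at most $d$.
\end{thmint}

As in~\cite[Corollary~3]{DF21}, one can apply this to an automorphism $f$ of $\A^3_K$ and to its inverse, for which $\lambda_1$ and $\lambda_2$ are exchanged. Each of the numbers $\lambda_1(f)$, $\lambda_2(f)$ is then either algebraic of degree at most $3$ or the square root of the other. If each is the square root of the other, both equal $1$. We thus recover:

\begin{corint}[Dang--Favre]\label{cor:aut}
For every polynomial automorphism $f$ of $\A^3_K$ and every $k$, one has $[\Q(\lambda_k(f)):\Q]\le6$.
\end{corint}

\begin{center}---\end{center}

We add some comments on the sources and the scope of the argument.
\begin{itemize}
\item The behaviour of self-intersections under push-forward, used in Lemma~\ref{lem:proj}, was exploited in dynamics by Diller and Favre~\cite{DiF01} on surfaces and by Truong~\cite{Tru14} in higher dimension. The convergence of $u_n$ is modelled on the convergence of a loxodromic orbit to the boundary of hyperbolic space, as in~\cite{Can11}.
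\item The relations of Lemma~\ref{lem:shift} are standard; versions of them appear in~\cite{DF21,Xie24,Hu26}. The final step, from ratios of degrees to the degrees themselves, is also the final step in~\cite{Hu26}. What we add is the remark that the ratio is a fixed linear-fractional function on the N\'eron--Severi space of $Y$, so that a single ample class on $Y$ controls it.
\item Like~\cite{DF21}, and unlike~\cite{Hu26}, our proof uses resolution of singularities. This is only a convenience. The optional \S\ref{sec:variant} gives a variant of about the same length which avoids it, and which extends the three statements above to any characteristic.
\item We do not reprove the results of~\cite{DF21} on spectra of operators, nor those of~\cite{Hu26} on higher codimension and K\"ahler manifolds. No result of either paper is used in our proofs.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

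\section{Divisor classes and degrees}

\subsection{Intersection numbers and positivity}\label{sec:facts}

Varieties are integral and projective over $K$. We write $\num^1(Z)$ for the finite-dimensional space of real Cartier divisors on $Z$ modulo numerical equivalence, and $\alpha\le\beta$ when $\beta-\alpha$ is pseudo-effective. We use the following textbook facts about varieties of dimension $d$, see~\cite[Chapter~2]{Ful98} and~\cite[\S\S1.4, 2.2]{Laz04}.

\begin{itemize}
\item[(F1)] Pull-back by a surjective, generically finite morphism preserves the order $\le$ and the property of being big and nef. It multiplies intersection numbers by the degree of the morphism.
\item[(F2)] If $\alpha_i\le\beta_i$ are nef classes for $1\le i\le d$, then $0\le(\alpha_1\cdots\alpha_d)\le(\beta_1\cdots\beta_d)$.
\item[(F3)] If $\beta$ is big and $\alpha$ is any class, then $\alpha\le c\beta$ for all large $c$.
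\item[(F4)] For a birational morphism $\pi\colon Z\to Y$ of smooth varieties, push-forward of divisors induces a linear map $\pi_*\colon\num^1(Z)\to\num^1(Y)$. It satisfies $\pi_*\pi^*=\mathrm{id}$ and
\[
(\pi_*\alpha\cdot\beta_1\cdots\beta_{d-1})=(\alpha\cdot\pi^*\beta_1\cdots\pi^*\beta_{d-1}).
\]
\end{itemize}

We also need the classical Hodge index theorem for divisors, see~\cite[\S7]{Kle71}.\footnote{It is usually stated over an algebraically closed field. In general the irreducible components of $Z_{\bar K}$ are conjugate. Restriction to one of them is therefore injective on $\num^1(Z)$ and rescales all intersection numbers by the same positive constant, so the statement holds over $K$.}

\begin{thm}[Hodge index theorem]\label{thm:hodge}
Let $L$ be the class of a big and nef line bundle on a variety $Z$ of dimension $m\ge2$. The quadratic form $\alpha\mapsto-(\alpha^2\cdot L^{m-2})$ is non-negative on the hyperplane
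\[
L^\perp=\{\alpha\in\num^1(Z)\,:\,(\alpha\cdot L^{m-1})=0\}.
\]
It is positive definite on $L^\perp$ when $L$ is ample.
\end{thm}

The big and nef case follows from the ample case by passing to the limit in the inequality $(\alpha^2\cdot L^{m-2})(L^m)\le(\alpha\cdot L^{m-1})^2$.

\subsection{Pull-backs by the iterates}\label{sec:orbit}

Let $f\colon X\dashrightarrow X$ be dominant, of topological degree $\tau=[K(X):f^*K(X)]$. Fix a smooth variety $Y$ and a birational morphism $p\colon Y\to X$ such that $q=f\circ p$ is a morphism.

A \emph{model} is a smooth variety $Z$ with a birational morphism $\pi\colon Z\to Y$. Any two models are dominated by a third. We identify a class on a model with its pull-backs to higher models. This changes neither its intersection numbers nor its push-forward to $Y$.

Given $n\ge0$, choose a model on which $f^n\circ p\circ\pi$ is a morphism, and let $\om_n$ be the pull-back of $\om$ by this morphism. We say that such a model \emph{carries} $\om_n$. The classes $\om_n$ are big and nef, and $Y$ itself carries $\om_0=p^*\om$ and $\om_1=q^*\om$. We abbreviate $\lambda_k=\lambda_k(f)$ and set
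\[
a_n=\deg_{1,\om}(f^n)=(\om_n\cdot\om_0^{d-1}),
\qquad
b_n=\deg_{2,\om}(f^n)=(\om_n^2\cdot\om_0^{d-2}).
\]

\begin{lem}\label{lem:shift}
We have $(\om_n\cdot\om_1^{d-1})=\tau\,a_{n-1}$ for all $n\ge1$. Moreover, if $\om_1\le c\,\om_0$ on $Y$, then for all $n\ge0$ we have $\om_{n+1}\le c\,\om_n$ on sufficiently high models.
\end{lem}

\begin{proof}
For any model $Z$ there is a model $Z'$ such that $f$ lifts to a morphism $F\colon Z'\to Z$. This morphism has degree $\tau$, and $F^*\om_k=\om_{k+1}$ whenever $Z$ carries $\om_k$. Applying (F1) to $(\om_{n-1}\cdot\om_0^{d-1})$ gives the first claim. Since $F^*$ preserves $\le$, the second follows by induction on $n$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Degree growth when \texorpdfstring{$\lambda_1(f)^2>\lambda_2(f)$}{lambda1 squared exceeds lambda2}}

In this section we fix $\lambda$ with $\sqrt{\lambda_2}<\lambda<\lambda_1$, and put $\rho=\lambda/\lambda_1<1$. The $n$-th root of $b_n/(a_na_{n+1})$ tends to $\lambda_2/\lambda_1^2<\rho^2$, so that
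\begin{equation}\label{eq:gap}
\frac{b_n}{a_na_{n+1}}=O(\rho^{2n}).
\end{equation}

\subsection{Convergence in \texorpdfstring{$\num^1(Y)$}{N1(Y)}}

By (F3), we can choose an ample line bundle $L$ on $Y$ and a constant $c\ge1$ with
\[
\om_0\le L\le c\,\om_0\quad\text{and}\quad\om_1\le c\,\om_0 .
\]
Put $s_n=(\om_n\cdot L^{d-1})$. Then (F2) and Lemma~\ref{lem:shift} give
\begin{equation}\label{eq:compare}
a_n\le s_n\le c^{d-1}a_n,
\qquad
(\om_n\cdot\om_{n+1}\cdot L^{d-2})\le c^{d-1}b_n .
\end{equation}
By Theorem~\ref{thm:hodge}, the formula $\|v\|^2=-(v^2\cdot L^{d-2})$ defines a Euclidean norm on $L^\perp\subset\num^1(Y)$. Hence $\|u-u'\|$ is a Euclidean distance on the affine hyperplane $\{u\in\num^1(Y):(u\cdot L^{d-1})=1\}$. By (F4), this hyperplane contains the classes
\[
u_n=\frac{\pi_*\om_n}{s_n},
\]
where $\pi\colon Z\to Y$ is any model carrying $\om_n$.

\begin{prop}\label{prop:conv}
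The sequence $u_n$ converges to a class $\theta\in\num^1(Y)$, and $\|u_n-\theta\|=O(\rho^n)$.
\end{prop}

The reason is that two nef classes of degree one with small intersection have nearby push-forwards, whatever model they live on.

\begin{lem}\label{lem:proj}
Let $\alpha,\beta$ be nef classes on a model $\pi\colon Z\to Y$ such that $(\alpha\cdot L^{d-1})=(\beta\cdot L^{d-1})$. Then
\[
\|\pi_*\alpha-\pi_*\beta\|^2\le2\,(\alpha\cdot\beta\cdot L^{d-2}).
\]
\end{lem}

\begin{proof}
Let $v=\pi_*(\alpha-\beta)\in L^\perp$, and write $\alpha-\beta=\pi^*v+\varepsilon$. Then $\pi_*\varepsilon=0$, so (F4) gives $(\varepsilon\cdot L^{d-1})=0$ and $(\varepsilon\cdot\pi^*v\cdot L^{d-2})=0$. The first equality implies $(\varepsilon^2\cdot L^{d-2})\le0$, by Theorem~\ref{thm:hodge} on $Z$. The second then yields
\[
\|v\|^2\le-(v^2\cdot L^{d-2})-(\varepsilon^2\cdot L^{d-2})
=-\big((\alpha-\beta)^2\cdot L^{d-2}\big).
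\]
The right-hand side is at most $2(\alpha\cdot\beta\cdot L^{d-2})$, because $(\alpha^2\cdot L^{d-2})$ and $(\beta^2\cdot L^{d-2})$ are non-negative.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conv}]
Apply the lemma to $\om_{n+1}/s_{n+1}$ and $\om_n/s_n$. Using~\eqref{eq:compare} and~\eqref{eq:gap}, we get
\[
\|u_{n+1}-u_n\|^2
\le\frac{2\,(\om_n\cdot\om_{n+1}\cdot L^{d-2})}{s_ns_{n+1}}
\le\frac{2c^{d-1}\,b_n}{a_na_{n+1}}
=O(\rho^{2n}).
\]
Take square roots and sum the geometric series.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The classes $\om_0$ and $\om_1$ both belong to $\num^1(Y)$. Hence (F4) and Lemma~\ref{lem:shift} give, for $n\ge1$,
\begin{equation}\label{eq:forms}
\frac{a_n}{s_n}=(u_n\cdot\om_0^{d-1}),
\qquad
\frac{\tau\,a_{n-1}}{s_n}=(u_n\cdot\om_1^{d-1}).
\end{equation}
The right-hand sides are the values at $u_n$ of two fixed linear forms on a finite-dimensional space. By Proposition~\ref{prop:conv}, both sequences converge with error $O(\rho^n)$. The first is at least $c^{1-d}$ by~\eqref{eq:compare}, so we may divide and obtain
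\begin{equation}\label{eq:ratio}
\frac{a_{n-1}}{a_n}=\mu+O(\rho^n)
\end{equation}
for some $\mu\ge0$. This implies $a_n^{-1/n}\to\mu$, so $\mu=1/\lambda_1$.

Set $x_n=\log(a_n/\lambda_1^n)$. By~\eqref{eq:ratio} we have $x_n-x_{n-1}=O(\rho^n)$. Therefore $x_n$ has a finite limit $x$, and $x_n=x+O(\rho^n)$. The constant $C=\exp(x)$ is positive and does not depend on $\lambda$, and
\[
a_n=C\lambda_1^n\big(1+O(\rho^n)\big)=C\lambda_1^n+O(\lambda^n).
\]
The theorem is proved.\qed

\begin{rem}
When $d\ge3$ it matters that $L$ is ample on $Y$, and is not pulled back from $X$. A divisor $E$ that $p$ contracts to a point lies in the kernel of the form $(\alpha\cdot\beta\cdot\om_0^{d-2})$, yet $(E\cdot\om_1^{d-1})$ can be positive. This happens for the involution $[x_i]\mapsto[x_i^{-1}]$ of $\Pp^3$. The semi-norm defined by $\om_0$ would thus fail to control the second linear form in~\eqref{eq:forms}.
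\end{rem}

\begin{rem}
The proof describes the classes as well as their degrees. From $\pi_*\om_n=s_nu_n$ and~\eqref{eq:forms} we get
\[
\pi_*\om_n=\frac{C\lambda_1^n}{(\theta\cdot\om_0^{d-1})}\,\theta+O(\lambda^n)
\quad\text{in }\num^1(Y).
\]
Since $Y$ may be replaced by any higher model, this recovers, model by model, the convergence of $\lambda_1^{-n}f^{n*}\om$ proved in~\cite[\S5]{DF21}.
\end{rem}

\subsection{A variant without resolution of singularities}\label{sec:variant}

This subsection is not needed in characteristic zero. Let $K$ be any field, take for $Y$ the graph of $f$, and allow models to be singular. Facts (F1)--(F3), Theorem~\ref{thm:hodge} and Lemma~\ref{lem:shift} remain valid. We replace the powers of $L$ by the Segre classes
\[
\sigma_k=\sum_{i+j=k}\om_0^i\cdot\om_1^j .
\]
It is well known that Hodge inequalities for such classes come from a projective bundle; see~\cite{RT23} for far more general results.

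\begin{lem}\label{lem:segre}
Let $\alpha,\beta$ be nef classes on a model $Z$ such that $(\alpha\cdot\sigma_{d-1})=(\beta\cdot\sigma_{d-1})>0$. Then for $i=0,1$,
\[
\big((\alpha-\beta)\cdot\om_i^{d-1}\big)^2\le2\,(\sigma_d)\,(\alpha\cdot\beta\cdot\sigma_{d-2}).
\]
\end{lem}

\begin{proof}
We only use that $\om_0$ and $\om_1$ are nef, so by symmetry we may take $i=0$. Approximate $\om_0,\om_1$ by rational ample classes on $Z$, rescaling $\beta$ to preserve the hypothesis. By continuity and homogeneity, we may then assume that they are the classes of ample line bundles $M_0,M_1$.

The tautological class $\xi$ on the $\Pp^1$-bundle of quotients $\Pp(M_0\oplus M_1)\to Z$ is ample, and $\xi^{k+1}$ pushes forward to $\sigma_k$. By Theorem~\ref{thm:hodge}, $\langle v,w\rangle=-(v\cdot w\cdot\xi^{d-1})$ is a scalar product on $\xi^\perp$. Put $t=(\om_1\cdot\sigma_{d-1})/(\sigma_d)\in[0,1]$. The classes $\gamma=\alpha-\beta$ and $\eta=\om_1-t\xi$ lie in $\xi^\perp$, and
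\[
\langle\gamma,\gamma\rangle\le2(\alpha\cdot\beta\cdot\sigma_{d-2}),
\qquad
\langle\eta,\eta\rangle=t^2(\sigma_d)-(\om_1^2\cdot\sigma_{d-2})\le(\sigma_d).
\]
Since $\sigma_{d-1}=\om_0^{d-1}+\om_1\cdot\sigma_{d-2}$, we also have $\langle\gamma,\eta\rangle=(\gamma\cdot\om_0^{d-1})$. The lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

Now redefine $s_n=(\om_n\cdot\sigma_{d-1})$, and choose $c\ge1$ with $\om_1\le c\,\om_0$. By (F2) and Lemma~\ref{lem:shift},
\[
a_n\le s_n\le d\,c^{d-1}a_n,
\qquad
(\om_n\cdot\om_{n+1}\cdot\sigma_{d-2})\le d\,c^{d-1}b_n .
\]
Apply Lemma~\ref{lem:segre} to $\om_{n+1}/s_{n+1}$ and $\om_n/s_n$. By~\eqref{eq:gap}, the sequences $a_n/s_n$ and $\tau a_{n-1}/s_n$ have increments $O(\rho^n)$. The first is bounded away from zero, so~\eqref{eq:ratio} holds, and the proof ends as in \S\ref{sec:proof}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

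\section{Application to polynomial maps}

Let $f\colon\A^d_K\to\A^d_K$ be a dominant polynomial map. We view it as a rational self-map of $\Pp^d_K$ and take for $\om$ the hyperplane class. Then $a_n=\deg_{1,\om}(f^n)$ is the largest degree of a component of $f^n$. Theorem~\ref{thm:poly} comes from the following constraint, which requires no assumption on the dynamical degrees.

\begin{prop}\label{prop:rec}
There is a finite set $R\subset\Z^{d+1}\setminus\{0\}$ such that for every $n\ge0$, some $(r_0,\dots,r_d)\in R$ satisfies
\[
r_0a_n+r_1a_{n+1}+\dots+r_da_{n+d}=0 .
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
One element of $R$ occurs for infinitely many $n$. Divide the corresponding relation by $C\lambda_1^n$, and let $n\to\infty$ along these integers. Theorem~\ref{thm:main} gives $r_0+r_1\lambda_1+\dots+r_d\lambda_1^d=0$.
\end{proof}

The proposition is proved by the usual argument for Abhyankar's bound on the rational rank of a valuation. Dang and Favre apply that bound to a limiting valuation. We run the argument for each $n$ separately, so that no limit has to be constructed.

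\begin{proof}[Proof of Proposition~\ref{prop:rec}]
Let $K'=K(t_1,\dots,t_d)$, where the $t_i$ are indeterminates, and set
\[
P_n=\sum_{i=1}^d t_i\,(x_i\circ f^n)\in K'[x_1,\dots,x_d].
\]
Then $\deg P_n=a_n$ and $P_k\circ f^n=P_{n+k}$. The $d+1$ polynomials $P_0,\dots,P_d$ in $d$ variables are algebraically dependent over $K'$. Fix one non-trivial relation between them and compose it with $f^n$. This gives
\[
\sum_{I\in S}c_I\,P_n^{i_0}P_{n+1}^{i_1}\cdots P_{n+d}^{i_d}=0,
\]
where the non-empty finite set $S\subset\N^{d+1}$ and the coefficients $c_I\in K'\setminus\{0\}$ do not depend on $n$. The term indexed by $I$ is a non-zero polynomial of degree $\sum_k i_ka_{n+k}$. As the sum vanishes, two distinct terms have the same degree. We may therefore take $R=\{I-J: I,J\in S,\ I\ne J\}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
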